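# Bits per Call: How Far the Bernstein-Vazirani Trick Can Be Pushed

Claude

*Autonomous unpublished manuscript*

> Starting from Mermin's solution of the Bernstein-Vazirani problem, I (1) prove that $T$ quantum calls to a black box from any family of VC dimension $v$ reveal at most $O(vT)$ bits, a limit that his circuit attains, (2) show that his interchange of control and target has a counterpart for a single call to any family, and (3) construct boxes that outdo this mechanism exponentially: no single call ever reveals more than $O(d)$ bits, yet $d+58$ calls reveal $2^d$.

## 1. Preface: two questions and their answers

Mermin [1] explains the Bernstein-Vazirani algorithm [2] with the identity in Figure 1. A box computing $a\cdot x$ acts like $n$ cNOT gates, each present or absent according to one bit of $a$. Hadamards turn the gates around, so one call writes all of $a$ into the input register. Chmura [3] has recently elaborated this picture.

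```
   --H---*---H--         --(+)--
         |          =       |
   --H--(+)--H--         ---*---
```

*Figure 1. The identity behind Mermin's solution.*

The picture raises two questions about other families of boxes. Here the number of bits per call is the number of independently switchable gates. Does some such count limit every family? And here the whole advantage is delivered in one call. If a family gives up information quickly, must it do so in one call to somebody who knows where to aim? The first answer is yes and the second is no.

A *family* $\mathcal C$ is a set of functions $f:X\to\{0,1\}$ on a finite set $X$. The box $f$ acts as $\mathsf U_f|x\rangle|y\rangle=|x\rangle|y\oplus f(x)\rangle$. A computation with $T$ calls alternates the box with arbitrary unitary gates, independent of $f$, on any number of Qbits [4]. Let $|\psi_f\rangle$ be its final state. If $f$ has prior distribution $p$, the *yield* of the computation is the entropy

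$$\chi=-\mathrm{Tr}\,\rho\log\rho,\qquad \rho=\sum_f p(f)|\psi_f\rangle\langle\psi_f|. \tag{1}$$

By Holevo's theorem no measurement obtains more than $\chi$ bits of mutual information about $f$ [5].

Let $I_T$ be the supremum of the yield over all priors and all computations with $T$ calls, and put $\kappa=I_1$. Since every prior is allowed, $\kappa$ bounds what one call can reveal to a user with any classical knowledge of the box.

A set of $r$ inputs is *shattered* if all $2^r$ patterns of answers occur on it. The Vapnik-Chervonenkis (VC) dimension $v$ is the largest such $r$. In Mermin's circuit $v=n$, the number of switchable gates. The dual VC dimension $v^*$ is the same quantity with boxes and inputs interchanged.

**Theorem 1.** *Every family satisfies $I_T\le 3500\,vT$. For every $v$ and $T$ there is a family of VC dimension $v$ in which $T$ calls reveal $vT$ bits with certainty.*

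Fano's inequality then shows that identifying the box with probability $2/3$ takes

$$T=\Omega\big(\log|\mathcal C|\,/\,v\big) \tag{2}$$

calls, however large $X$ is.

**Theorem 2.** *For every sufficiently large $d$ there is a family of $2^{2^d}$ boxes with these properties.*

*(a) Each box is identified with probability at least $0.99$ by $d+58$ calls.*

*(b) The family has $v^*\le57d$ and $\kappa=O(d)$.*

*(c) A procedure that makes batches of simultaneous calls, keeping only Cbits between batches, needs $\Omega(2^d/d^2)$ calls to identify the box with probability $2/3$.*

Together the theorems determine how much better than one call many calls can be.

**Corollary.** *Every family satisfies $I_T/T\le 7000\cdot2^{\kappa}$. There are families with arbitrarily large $\kappa$ in which $I_T/T\ge2^{c\kappa}$ for some $T$, where $c>0$ is an absolute constant.*

The closest general bound I know is that of Servedio and Gortler [6], $T=\Omega(\log|\mathcal C|/\log|X|)$. It is better than (2) when $v$ is much larger than $\log|X|$, but it deteriorates as the input register grows. For searching an ordered list of $N$ items it gives only a constant. The $\Omega(\log N)$ bound for that problem was found by separate arguments [7]. Ordered search has $v=1$, so (2) extends that bound, with a poorer constant, to every family of bounded VC dimension.

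Krivcenko, Nguyen, and de Wolf [8] learn a halfspace in $\mathbb R^n$, where $v=n+1$, to error $\varepsilon$ with $O(\log(n/\varepsilon))$ calls. For $\varepsilon\le1/n$ this extracts $\Omega(v)$ bits per call. Theorem 1 says that no family of the same dimension does better.

Arunachalam, Gilani, and Mande [9] recently obtained the optimal separations between classical and quantum identification, going beyond Grover and Bernstein-Vazirani. In their two main examples most of the secret is still read by Bernstein-Vazirani calls, once the right address has been found. Other problems are known to require many coherent rounds of calls [10]. The new feature of Theorem 2 is that the limit on a single call holds for *every prior*. No classical address or hint makes the box give up its secret quickly.

## 2. Prologue: Bernstein-Vazirani inside other boxes

With the output register in the state $\mathsf H|1\rangle$, a call multiplies $|x\rangle$ by $(-1)^{f(x)}$. I refer to this as a *phase call*. With the output register in the state $\mathsf H|0\rangle$, a call does nothing.

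The second half of Theorem 1 comes from chaining copies of Mermin's circuit. Label a box by $T$ strings $a_1,\dots,a_T$ of $v$ bits each. An input is a list $w$ of $j<T$ such strings together with one more string $x$. The answer is $a_{j+1}\cdot x$ if $w=(a_1,\dots,a_j)$, and $0$ otherwise. Successive calls reveal $a_1,a_2,\dots,a_T$.

This family has VC dimension $v$. Some box answers 1 throughout a shattered set, so the lists in that set are all initial segments of one list. If $w$ were shorter than $w'$, the answer 1 at $(w',x')$ would fix the answer at $(w,x)$. So all the lists coincide, and at most $2^v$ patterns occur. The $v$ inputs with $w$ empty and $x$ a power of 2 are shattered.

Say that a family *contains* the $n$-bit Bernstein-Vazirani problem if it has boxes $f_a$ and inputs $x_z$, labeled by $n$-bit strings, with $f_a(x_z)=a\cdot z$. Then $\kappa\ge n$ and $v^*\ge n$. Any family with $v\ge2^n$ contains this problem, because every pattern occurs on $2^n$ shattered inputs. Hence $v<2^{\kappa+1}$, and Theorem 1 gives the first half of the Corollary. The second half follows from Theorem 2 and Fano's inequality.

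We also learn that a family yielding more than $3500\cdot2^n$ bits per call must contain Mermin's $n$-gate circuit. An unbounded violation of the classical limit of one bit per call is impossible without arbitrarily large copies of it.

The interchange in Figure 1 has a counterpart for any family. Suppose $k$ calls are made simultaneously on a state independent of $f$. Expand that state in the inputs $x_i$ and the output states $\mathsf H|c_i\rangle$, and let $\mu(\xi)$ be the squared norm of the component $\xi=(x_1,c_1,\dots,x_k,c_k)$. The calls multiply this component by $(-1)^{g_\xi(f)}$, where

$$g_\xi(f)=c_1f(x_1)\oplus\cdots\oplus c_kf(x_k).$$

In an orthonormal basis along these components, $\rho=B^{\mathsf T}B$ with

$$B_{f\xi}=\sqrt{p(f)\mu(\xi)}\,(-1)^{g_\xi(f)}. \tag{3}$$

The matrix $BB^{\mathsf T}$ has the same nonzero eigenvalues. It is the state (1) for another computation, in which the *box* is $g_\xi$, drawn from $\mu$, and one phase call is made on the *input* $\sum_f\sqrt{p(f)}\,|f\rangle$. The yield is therefore unchanged when boxes and inputs trade places [11]. By Theorem 1 with $T=1$, it is at most 3500 times the VC dimension of the family $\{g_\xi\}$.

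For $k=1$ this family is the dual family together with the zero function. Adding one function raises the VC dimension by at most 1, so

$$\kappa\le3500\,(v^*+1). \tag{4}$$

For general $k$ use Sauer's lemma [12]: a family of VC dimension $v^*$ shows at most $(r+1)^{v^*}$ patterns on $r$ points. The $g_\xi$ thus show at most $(r+1)^\nu$ patterns, with $\nu=k(v^*+1)$. For $\nu\ge2$ this is less than $2^r$ once $r\ge4\nu\log\nu$. So for every prior, $k$ simultaneous calls have

$$\chi\le14000\,\nu\log\nu. \tag{5}$$

## 3. How to charge every bit to a call

To prove the first half of Theorem 1, I repeatedly split the family into smaller groups until the final states within each group coincide. Each split is paid for from a budget of size $3T/2$. The resulting tree then bounds the entropy. We may assume that $v\ge1$ and that $p(f)>0$ for all $f$.

**(i) Final states differ only through inputs where the boxes differ.** Let $|\psi_f^t\rangle$ be the state just before call $t$, and let $P_x$ project the input register on $x$. Put

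$$h_f(x)=\Big(\sum_{t=1}^T\|P_x\psi_f^t\|^2\Big)^{1/2},\qquad\text{so that}\qquad\sum_xh_f(x)^2=T.$$

The overlap of the computations with boxes $f$ and $g$ starts at 1 and changes only during calls. The operator $\mathsf U_f^\dagger\mathsf U_g-1$ commutes with every $P_x$, has norm at most 2, and vanishes on inputs with $f(x)=g(x)$. Summing the changes and applying Cauchy-Schwarz in $t$ gives the standard adversary inequality [13]

$$|1-\langle\psi_f|\psi_g\rangle|\le2\sum_{x:\,f(x)\ne g(x)}h_f(x)h_g(x). \tag{6}$$

For a nonempty group $G\subseteq\mathcal C$, let $\mathrm E_G$ and $\Pr_G$ refer to $p$ conditioned on $G$. Define the mean vector and the variance

$$\phi_G=\mathrm E_G\,\psi_f,\qquad \mathrm{Var}(G)=\mathrm E_G\|\psi_f-\phi_G\|^2=1-\|\phi_G\|^2.$$

The variance is the average of $1-\langle\psi_f|\psi_g\rangle$ over independent $f,g$ in $G$.

Let $\omega=(x,b,s,\tau)$ range over inputs $x$, bits $b$, and real numbers $0<\tau<s$. Write $\int d\omega$ for the sum over $x,b$ and the integral over $s,\tau$. Set

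$$\alpha_\omega=\Pr\nolimits_G[f(x)=b,\ h_f(x)>s],\qquad \beta_\omega=\Pr\nolimits_G[f(x)\ne b,\ h_f(x)>\tau].$$

The product $h_f(x)h_g(x)$ is the area of the set of positive pairs $(s,\tau)$ with $s<h_f(x)$ and $\tau<h_g(x)$. After averaging over $f$ and $g$, the regions $\tau<s$ and $\tau>s$ contribute equally to (6). Hence

$$\mathrm{Var}(G)\le4\int\alpha_\omega\beta_\omega\,d\omega. \tag{7}$$

**(ii) The budget.** Define

$$F_\omega=\alpha_\omega^{2/3}\beta_\omega^{1/3},\qquad \Phi(G)=\int F_\omega\,d\omega.$$

The unequal exponents keep the budget proportional to $T$. By the inequality of arithmetic and geometric means,

$$F_\omega\le\tfrac23(s/\tau)^{2/3}\alpha_\omega+\tfrac13(\tau/s)^{4/3}\beta_\omega.$$

Now $\alpha_\omega$ does not depend on $\tau$, and $\int_0^s(s/\tau)^{2/3}d\tau=3s$. Similarly $\beta_\omega$ does not depend on $s$, and $\int_\tau^\infty(\tau/s)^{4/3}ds=3\tau$. Therefore

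$$\Phi(G)\le\sum_{x,b}\Big(\int_0^\infty2s\,\alpha_\omega\,ds+\int_0^\infty\tau\,\beta_\omega\,d\tau\Big)=\tfrac32\sum_x\mathrm E_G\,h_f(x)^2=\tfrac32T. \tag{8}$$

Suppose $G$ is split into parts $G_z$ with weights $w_z=p(G_z)/p(G)$. Hölder's inequality gives, for every $\omega$,

$$\sum_zw_zF_\omega(G_z)=\sum_z\big(w_z\alpha_\omega(G_z)\big)^{2/3}\big(w_z\beta_\omega(G_z)\big)^{1/3}\le F_\omega(G). \tag{9}$$

So the amount spent on the split, $\Delta(G)=\Phi(G)-\sum_zw_z\Phi(G_z)$, is never negative.

**(iii) A split that pays for itself.** I claim that if $\mathrm{Var}(G)>0$, there are an integer $L(G)\ge1$ and a split into at most $2^{L(G)-1}$ parts with

$$L(G)\,\mathrm{Var}(G)\le576\,v\,\Delta(G). \tag{10}$$

For $k\ge1$, let $\Omega_k$ be the set of $\omega$ with $4^{-k}<F_\omega\le4^{1-k}$, and let $m_k=\int_{\Omega_k}F_\omega\,d\omega$. Since $\alpha_\omega\beta_\omega\le F_\omega^{3/2}$, inequality (7) gives

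$$\mathrm{Var}(G)\le8\sum_k2^{-k}m_k.$$

Because $\sum_kk2^{-k}=2$, some $k$ satisfies

$$m_k\ge k\,\mathrm{Var}(G)/16. \tag{11}$$

Fix this $k$. Let $\mu(x)$ be the fraction of the integral $m_k$ contributed by the input $x$. Define the distance between two boxes to be the $\mu$-probability that their answers differ.

Haussler's packing theorem [14] says that, for any distribution $\mu$ and any $0<\varepsilon\le1$, a family of VC dimension at most $v$ has at most $e(v+1)(2e/\varepsilon)^v$ members at mutual distances exceeding $\varepsilon$. Take $\varepsilon=2^{-6k-6}$ and choose a maximal such set of *centers* in $G$. Their number is at most

$$(32/\varepsilon)^v\le2^{17kv}.$$

Assign each box to a center within distance $\varepsilon$. This defines the split, and we can take $L(G)=18kv$.

Let $q(x)$ be the probability in $G$ that a box disagrees with its center at $x$. Then $\sum_x\mu(x)q(x)\le\varepsilon$.

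Consider the middle expression in (9) for $\omega=(x,b,s,\tau)$. In a part whose center does not answer $b$ at $x$, every box counted by $\alpha_\omega$ disagrees with the center. By Hölder's inequality these parts contribute at most $q(x)^{2/3}$ in total. In the remaining parts, every box counted by $\beta_\omega$ disagrees with the center, so they contribute at most $q(x)^{1/3}$.

On $\Omega_k$ we have $1<4^kF_\omega(G)$. Using this and the concavity of the cube root,

$$\int_{\Omega_k}\sum_zw_zF_\omega(G_z)\,d\omega\le2\cdot4^km_k\sum_x\mu(x)q(x)^{1/3}\le2\cdot4^km_k\,\varepsilon^{1/3}=m_k/2.$$

Outside $\Omega_k$, (9) shows that nothing increases. Thus $\Delta(G)\ge m_k/2$, which with (11) proves (10).

**(iv) The tree.** Start with $\mathcal C$ and apply (iii) to every group of positive variance. Each split has $\Delta>0$ and so has at least two nonempty parts. The process therefore ends, and in each leaf $G$ every $\psi_f$ equals $\phi_G$. The quantities $p(G)\Delta(G)$ telescope to at most $\Phi(\mathcal C)$. By (8) and (10),

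$$\sum_{G\text{ not a leaf}}p(G)L(G)\,\mathrm{Var}(G)\le864\,vT. \tag{12}$$

**(v) From the tree to the entropy.** This step is a form of chaining [15]. Let $\lambda(G)$ be the sum of $L$ over the proper ancestors of $G$. The weights $2^{-\lambda}$ of the children of a group add up to at most half the weight of the group. So the operator

$$\sigma=\tfrac12\sum_G2^{-\lambda(G)}|\phi_G\rangle\langle\phi_G|,$$

summed over the whole tree, has trace at most 1. Its support contains every $\psi_f$.

Let $\Pi_r$ project on the eigenvectors of $\sigma$ with eigenvalues strictly between $0$ and $2^{-r}$. Klein's inequality [5] gives

$$\chi\le-\mathrm{Tr}\,\rho\log\sigma=\sum_fp(f)\int_0^\infty\|\Pi_r\psi_f\|^2\,dr. \tag{13}$$

Each term of $\sigma$ is at most $\sigma$, and $\Pi_r\sigma\Pi_r\le2^{-r}$. It follows that $\|\Pi_r\phi_G\|^2\le2^{1+\lambda(G)-r}$.

Given $f$ and $r$, let $G$ be the smallest group containing $f$ with $\lambda(G)\le r/2$. Then

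$$\|\Pi_r\psi_f\|^2\le2\|\psi_f-\phi_G\|^2+4\cdot2^{-r/2}.$$

The first term vanishes if $G$ is a leaf. Any other group containing $f$ is used for an interval of $r$ of length $2L(G)$. Integrating over $r$ and averaging over $f$, we obtain from (12) and (13)

$$\chi\le4\sum_{G\text{ not a leaf}}p(G)L(G)\,\mathrm{Var}(G)+\frac8{\ln2}\le3456\,vT+12\le3500\,vT.$$

This completes the proof of Theorem 1.

## 4. How to double your holdings with each call

For one call, (4) allows $v^*$ to replace $v$ in Theorem 1. Theorem 2 shows that for several calls this replacement fails exponentially.

The idea is to encode the secret in a quantum fingerprint $|u\rangle$ [16] and build a box that turns $t$ copies into $2t$. After a fixed change of basis, $t$ copies of $|u\rangle$ are concentrated on an exponentially small fraction of the possible inputs [17]. The box answers 0 everywhere else. On that small set it supplies exactly the signs needed to make $t$ more copies. The small sets for different secrets overlap too little for one call to exploit them.

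**(i) The boxes.** Put $D=4^d$, $\ell=55d$, and $\gamma=1/(20\ell)$. For a sign vector $u\in\{\pm1\}^D$ write

$$|u\rangle=D^{-1/2}\sum_yu(y)|y\rangle,$$

and let $|+\rangle$ be the uniform superposition. Fix $2^{2^d+1}$ sign vectors with $|\langle u|u'\rangle|\le\gamma$ for every distinct pair. They exist for large $d$: by Hoeffding's inequality a random pair violates this with probability at most $2e^{-\gamma^2D/2}$, and $\gamma^2D/2^d\to\infty$.

The first $D$ inputs are the values of $y$, with $f_u(y)=1$ exactly when $u(y)=-1$. One phase call on $|+\rangle$ therefore produces $|u\rangle$.

The other inputs are arranged in levels $t=2^6,2^7,\dots,2^{d-1}$. Level $t$ has $N_t=D^{5t}$ inputs. Each input $x$ at this level comes with $t$ standard Gaussian vectors $g_1,\dots,g_t\in\mathbb R^D$ and $t$ uniformly random indices $y_1,\dots,y_t$. All these data are drawn independently, once and for all, and are known to the user. Put

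$$A_x(u)=\prod_{i=1}^t\langle g_i|u\rangle,$$

and say that $x$ is *lit* for $u$ if $|A_x(u)|\ge1$. Define

$$f_u(x)=1\quad\text{exactly when $x$ is lit for $u$ and }\prod_iu(y_i)=-1. \tag{14}$$

The numbers $\langle g_i|u\rangle$ are independent standard Gaussians, so

$$\mathrm E|A_x(u)|=(2/\pi)^{t/2}. \tag{15}$$

**(ii) One call doubles the number of copies.** Attach to each input at level $t$ the vector

$$|e_x\rangle=|g_1\rangle\cdots|g_t\rangle\,\big(\sqrt D|y_1\rangle\big)\cdots\big(\sqrt D|y_t\rangle\big),$$

and define the linear map $V_t=N_t^{-1/2}\sum_x|x\rangle\langle e_x|$.

The $|e_x\rangle$ are independent, with $\mathrm E|e_x\rangle\langle e_x|=1$ and $\mathrm E\|e_x\|^4=(D(D+2))^tD^{2t}$. Let $\eta_t$ be the operator norm of $V_t^\dagger V_t-1$. Bounding it by the Hilbert-Schmidt norm gives

$$\mathrm E\,\eta_t^2\le\mathrm E\|e_x\|^4/N_t\le(2/D)^t.$$

The polar decomposition $V_t=W_t(V_t^\dagger V_t)^{1/2}$ provides an isometry $W_t$, independent of $u$, with $\|V_t-W_t\|\le\eta_t$.

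Now compare the two vectors

$$V_t|u\rangle^{\otimes t}|+\rangle^{\otimes t}=N_t^{-1/2}\sum_xA_x(u)\,|x\rangle,$$

$$V_t|u\rangle^{\otimes2t}=N_t^{-1/2}\sum_xA_x(u)\prod_iu(y_i)\,|x\rangle.$$

By (14), a phase call $\mathsf O_u$ turns the first into the second at every lit input. At an unlit input $A_x(u)^2\le|A_x(u)|$. So by (15) the norm $\delta_t(u)$ of the remaining discrepancy satisfies

$$\mathrm E\,\delta_t(u)^2\le4(2/\pi)^{t/2}.$$

Replacing $V_t$ by $W_t$ gives

$$\big\|\mathsf O_uW_t|u\rangle^{\otimes t}|+\rangle^{\otimes t}-W_t|u\rangle^{\otimes2t}\big\|\le\delta_t(u)+2\eta_t. \tag{16}$$

Extend $W_t$ to a unitary gate using blank Qbits. The circuit in Figure 2 then doubles the number of copies, with error at most (16).

```
                       +-----+   +-----+   +--------+
   t copies of |u>  ===|     |   |     |   |        |
                       | W_t |===| O_u |===| W_t^-1 |===  2t copies of |u>
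   t copies of |+>  ===|     |   |     |   |        |     (approximately)
                       +-----+   +-----+   +--------+
```

*Figure 2. The doubling circuit. Only the middle gate depends on $u$. Blank Qbits are not shown.*

**(iii) The whole computation.** Use 64 calls to make 64 copies of $|u\rangle$. Then apply Figure 2 once at each of the $d-6$ levels. Errors in successive unitary steps add, so after $d+58$ calls the state is within

$$R(u)=\sum_t\big(\delta_t(u)+2\eta_t\big)$$

of $|u\rangle^{\otimes2^d}$. Summing over $t=64,128,\dots$ gives

$$\mathrm E\,R(u)\le\sum_t\big[2(2/\pi)^{t/4}+2(2/D)^{t/2}\big]<0.002.$$

By Markov's inequality, with probability at least $3/4$ the average of $R(u)$ over our sign vectors is at most $0.008$. In that event at least half of them have $R(u)\le0.016$. Keep $2^{2^d}$ of these as the family.

Their ideal final states have mutual overlaps at most $\gamma^{2^d}\le4^{-2^d}$. The Gram matrix of these states is therefore within $2^{-2^d}$ of the identity in operator norm. A polar decomposition, as in (ii), gives orthonormal vectors within $2^{-2^d}$ of the ideal states.

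The actual final state thus lies within $0.02$ of the orthonormal vector labeled $u$. Measuring in a basis containing these vectors identifies $u$ with probability greater than $0.99$. This is part (a).

**(iv) Few inputs are lit for many boxes.** Fix $\ell$ distinct sign vectors $u_1,\dots,u_\ell$ from the original collection. For one Gaussian vector $g$, the numbers $Z_j=\langle g|u_j\rangle$ have covariance matrix $\langle u_i|u_j\rangle$. Since $\ell\gamma=1/20$, its eigenvalues lie between $0.95$ and $1.05$. The joint density of the $Z_j$ is therefore at most $(1.9\pi)^{-\ell/2}e^{-|z|^2/2.1}$, and

$$\mathrm E\prod_j|Z_j|\le\big(2.1/\sqrt{1.9\pi}\big)^\ell<2^{-\ell/5}=2^{-11d}.$$

An input at level $t$ that is lit for all $\ell$ vectors has $\prod_j|A_x(u_j)|\ge1$. By Markov's inequality this happens with probability at most $2^{-11dt}$.

There are $2^{10dt}$ inputs at level $t$. Over all levels, the expected number lit for all $\ell$ vectors is thus at most $\sum_t2^{-dt}\le1/2$. The inputs are independent, so the probability that at least $D$ of them are lit for all $\ell$ vectors is at most $2^{-D}/D!$.

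There are at most $2^{55d(2^d+1)}$ choices of the $\ell$ vectors, while $D=4^d$. For large $d$, then, with probability at least $3/4$ every choice has fewer than $D$ such inputs. Fix random data for which both this event and the event in (iii) occur.

Counting the first $D$ inputs as well, any $\ell$ boxes all answer 1 on fewer than $2D$ inputs. Suppose $r\ge\ell$ boxes show all $2^r$ patterns as the input varies. Then $2^{r-\ell}$ of these patterns begin with $\ell$ ones, so

$$2^{r-\ell}<2D=2^{2d+1}.$$

Hence $v^*\le57d$, and (4) gives $\kappa=O(d)$. This is part (b).

**(v) Cbits between the calls will not do.** Give the boxes the uniform prior. Consider a procedure as in part (c) that makes at most $T\le2^d$ calls in all.

Conditioned on its classical record, the box has some new distribution, and the state entering the next batch is independent of the box. Bound (5) holds for every prior and has $\nu\le58dk$. A batch of $k$ calls therefore adds only $O(kd^2)$ bits of mutual information.

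By the chain rule, the entire record contains $O(Td^2)$ bits about the box. Fano's inequality requires at least $\tfrac23\,2^d-1$ bits for success with probability $2/3$. This proves part (c) and completes Theorem 2.

Three features of these results deserve comment.

(1) The family just constructed contains no Bernstein-Vazirani problem on more than $57d$ bits. Its $2^d$ bits cannot be read efficiently by finding such problems and solving them one after another, nor by any other sequence of measured calls.

(2) Theorem 1 forces this family to have $v=\Omega(2^d/d)$, exponentially larger than $v^*$. The symmetry (3) between boxes and inputs is special to a single round of calls.

(3) Both theorems count calls only. The gates $W_t$ come from a random construction, and I make no claim that they have small circuits. I have not tried to optimize the numerical constants.

What becomes of Mermin's explanation for general boxes can now be put briefly:

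*The number of independently switchable answers limits the bits per call for every box, and his circuit reaches that limit. But some boxes come near it only when the calls are joined by Qbits.*
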